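\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathscr{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Growth at singular free boundary points]
{A direct proof of the growth estimate for free boundary problems with singular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $C^{1+\gamma}$ estimate of Lamboley, Sire and
Teixeira at singular free boundary points of the one-phase problem with an
$A_2$ weight. The proof applies the Harnack inequality to the difference of two
nested harmonic replacements and sums a geometric series. The same sum shows
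that minimizers are continuous. No compactness argument is used, and the
constant does not involve any norm of the minimizer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $u\ge 0$ be a local minimizer of the one-phase functional
\begin{equation}\label{J}
  \J(u,\Omega)=\int_\Omega\left(\omega(x)|\nabla u|^2+\chi_{\{u>0\}}\right)dx,
  \qquad \Omega\subset\R^d,\quad d\ge2,
\end{equation}
where $\omega$ is a Muckenhoupt $A_2$ weight that is bounded away from zero but
may be unbounded. The main theorem of Lamboley, Sire and Teixeira
\cite[Theorem 12]{LST} says that a singularity of the weight forces $u$ to
vanish faster than linearly. If $0\in\partial\{u>0\}$ and $\omega$ is
asymptotically homogeneous of degree $\alpha\le0$ at the origin, then
\begin{equation}\label{goal}
  \sup_{B_r}u\le Cr^{1+\gamma},\qquad \gamma=\frac{|\alpha|}{2},
\end{equation}
with $C$ independent of $u$. The purpose of this note is to prove that theorem
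more simply.

For $\omega\equiv1$, estimate \eqref{goal} is the linear growth bound of Alt and
Caffarelli \cite{AC}; several proofs are collected in \cite[Chapter 3]{V}.
Bounded measurable coefficients were treated by dos Prazeres and Teixeira
\cite{dPT} and, in the plane, by Allen \cite{A}. See also \cite{ST} for
unbounded jumps, and \cite{NNS} for H\"older estimates in a weighted problem
with a volume constraint. The argument of \cite{LST} has four stages. A
Campanato iteration gives uniform H\"older bounds. Rescaled minimizers are then
shown to converge to minimizers of a homogenized functional. These two results
yield a flatness lemma by contradiction, and a second iteration gives
\eqref{goal}.

We replace all four stages by one observation. The $\omega$-harmonic replacement
$h_r$ of $u$ in $B_r$ lies above $u$ and increases with $r$. Hence
$h_r-h_{r/2}$ is a \emph{nonnegative solution} in $B_{r/2}$, and it lies below
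$h_r-u$, whose energy is at most $|B_r|$. The Poincar\'e and Harnack
inequalities then give
\[
  h_r(0)-h_{r/2}(0)\le Cr^{1+\gamma}.
\]
Summing over dyadic radii we get $h_r(0)\le u(0)+Cr^{1+\gamma}$, and Harnack's
inequality for $h_r$ gives \eqref{goal}. The only outside input is the linear
theory of Fabes, Kenig and Serapioni \cite{FKS}, on which \cite{LST} also
relies.

The ingredients have well-known antecedents. The comparison of $u$ with a single
replacement (Lemma \ref{replacement}) goes back to \cite{AC}; compare
\cite[Propositions 4.1 and 4.2]{A} and \cite[Proposition 6]{LST}. When
$\omega\equiv1$, the number $h_r(0)$ is the spherical mean of $u$, and our sum is
a discrete counterpart of the proof that integrates the bound
$\Delta u(B_r)\le Cr^{d-1}$; see \cite[Chapter 3]{V}. Bounding a point value by a
dyadic sum is the pattern of the Wolff potential estimate of Kilpel\"ainen and
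Mal\'y \cite{KM}. Trudinger and Wang \cite{TW} proved that estimate by means of
Poisson modifications and Harnack inequalities; see also \cite{KK}. Here this
pattern is applied directly to the minimality of $u$, so that neither a measure
nor a potential estimate is needed.

Section \ref{setup} fixes the notation and states the linear results we quote.
Section \ref{replacements} contains the key estimate. We deduce the continuity of
minimizers in Section \ref{continuity} and the main theorem in Section
\ref{growth}. The non-degeneracy estimate of \cite{LST} is a separate statement,
which we neither use nor reprove.

\section{Mathematical set-up}\label{setup}

As in \cite{LST}, we localize the problem and take $\Omega=B_1$. We write
$\omega(E)=\int_E\omega\,dx$. Throughout, $\omega$ is an $A_2$ weight: it is
nonnegative, $\omega$ and $\omega^{-1}$ are locally integrable, and
\[
  \Big(\frac1{|B|}\int_B\omega\Big)\Big(\frac1{|B|}\int_B\omega^{-1}\Big)\le C_1
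  \qquad\text{for every ball }B\subset\Omega .
\]
The space $H^1(B,\omega)$ consists of the weakly differentiable $v$ with
$\int_B(v^2+|\nabla v|^2)\,\omega<\infty$, and $H^1_0(B,\omega)$ is the closure
of $C_c^\infty(B)$ in it. Both spaces are stable under $v\mapsto v^+$. A function
$h\in H^1(B,\omega)$ is \emph{$\omega$-harmonic} in $B$ if
$\int_B\omega\nabla h\cdot\nabla\varphi=0$ for all $\varphi\in H^1_0(B,\omega)$.

We call a ball $B_r(x)$ \emph{admissible} if $B_{dr}(x)\subset\Omega$. Any ball
contained in an admissible ball is admissible. We use the following three facts
about the linear equation; see \cite{FKS}, or
\cite[Chapters 1, 3, 6 and 15]{HKM}.\footnote{In these references the weight is
defined on all of $\R^d$, which is our only reason for working with admissible
balls. If $B_r(x)$ is admissible, every axis-parallel subcube of $x+(-r,r)^d$ has
its circumscribed ball in $\Omega$, so the $A_2$ condition holds on these
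subcubes. Repeated even reflection then extends $\omega$ from $x+(-r,r)^d$ to an
$A_2$ weight on $\R^d$, with a constant depending only on $d$ and $C_1$.}

\begin{theorem}[Dirichlet problem and maximum principle]\label{dirichlet}
Let $B$ be admissible and $g\in H^1(B,\omega)$. There is exactly one
$\omega$-harmonic function $h$ in $B$ with $h-g\in H^1_0(B,\omega)$. It is
continuous in $B$. If $g\ge0$ a.e., then $h\ge0$.
\end{theorem}

\begin{theorem}[Harnack inequality]\label{harnack}
If $h\ge0$ is $\omega$-harmonic in an admissible ball $B_{4r}(x)$, then
$\sup_{B_r(x)}h\le C\inf_{B_r(x)}h$, where $C=C(d,C_1)$.
\end{theorem}

\begin{theorem}[Poincar\'e inequality]\label{poincare}
If $B$ is admissible, of radius $R$, and $w\in H^1_0(B,\omega)$, then
$\int_Bw^2\omega\le CR^2\int_B|\nabla w|^2\omega$, where $C=C(d,C_1)$.
\end{theorem}

From now on $u$ is a \emph{local minimizer} of \eqref{J}. By this we mean that
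$0\le u\in H^1_{\rm loc}(\Omega,\omega)$ and that $\J(u,B)\le\J(v,B)$ whenever
$B\Subset\Omega$ is a ball and $v-u\in H^1_0(B,\omega)$. We do not assume that
$u$ is bounded or continuous. The first of the two hypotheses of \cite{LST} is
the following.
\begin{itemize}
\item[(H1)] The $A_2$ weight $\omega$ satisfies $\omega\ge\tau_0$ a.e.\ in
$\Omega$, for some $\tau_0>0$.
\end{itemize}

In the rest of the paper, $C$ denotes constants that depend only on $d$ and
$C_1$. A constant is called \emph{universal} if it depends only on $d$ and
$\omega$.

\section{Nested harmonic replacements}\label{replacements}

This section uses only the $A_2$ condition. For an admissible ball $B$, let
$h_B\ge0$ be the $\omega$-harmonic function in $B$ with
$h_B-u\in H^1_0(B,\omega)$. Minimality enters the proof only through the
following standard lemma.

\begin{lemma}\label{replacement}
If $B$ is admissible, of radius $R$, then
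\[
  u\le h_B\quad\text{a.e.\ in }B,
  \qquad\text{and}\qquad
  \int_B(h_B-u)^2\omega\le CR^2|B|.
\]
\end{lemma}

\begin{proof}
Let $w$ be either $(u-h_B)^+$ or $u-h_B$. In both cases $w\in H^1_0(B,\omega)$ and
\[
  \int_B\omega\nabla u\cdot\nabla w
  =\int_B\omega\nabla(u-h_B)\cdot\nabla w=\int_B\omega|\nabla w|^2 .
\]
Comparing $u$ with $u-w$, we therefore get
\[
  \int_B\omega|\nabla w|^2
  =\int_B\omega\left(|\nabla u|^2-|\nabla(u-w)|^2\right)
  \le\int_B\left(\chi_{\{u-w>0\}}-\chi_{\{u>0\}}\right).
\]
The right-hand side is at most $0$ for the first choice of $w$, and at most $|B|$
for the second. Theorem \ref{poincare} gives the two claims.
\end{proof}

If $B'\subset B$ are admissible, then $h_B-h_{B'}$ solves the Dirichlet problem
in $B'$ with datum $h_B-u\ge0$. By Theorem \ref{dirichlet}, and since
$h_{B'}\ge u$,
\begin{equation}\label{order}
  0\le h_B-h_{B'}\le h_B-u\qquad\text{in }B'.
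\end{equation}
The first inequality holds everywhere and the second almost everywhere. In
particular, the monotone limit
\[
  \bar u(x):=\lim_{r\downarrow0}h_{B_r(x)}(x)\in[0,\infty)
\]
exists at every $x\in\Omega$. The key estimate bounds the rate of convergence by
\[
  W(x,r):=\sum_{k=1}^\infty
  r_k\left(\frac{|B_{r_k}|}{\omega(B_{r_k}(x))}\right)^{1/2},
  \qquad r_k:=2^{-k}r .
\]

\begin{proposition}\label{key}
If $B=B_{4r}(z)$ is admissible, then
\[
  0\le h_B(x)-\bar u(x)\le C\,W(x,r)\qquad\text{for every }x\in B_{2r}(z).
\]
\end{proposition}

\begin{proof}
Put $D_0=B$ and $D_k=B_{4r_k}(x)$ for $k\ge1$. These balls are nested, and
$D_{k-1}$ has radius $8r_k$. By \eqref{order}, the function
$v_k=h_{D_{k-1}}-h_{D_k}$ is nonnegative and $\omega$-harmonic in $D_k$. Using in
turn Theorem \ref{harnack}, \eqref{order} and Lemma \ref{replacement}, we find
\[
  v_k(x)^2\,\omega(B_{r_k}(x))
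  \le C\int_{B_{r_k}(x)}v_k^2\,\omega
  \le C\int_{D_{k-1}}(h_{D_{k-1}}-u)^2\omega
  \le Cr_k^2|B_{r_k}| .
\]
It remains to note that $\sum_{k\ge1}v_k(x)=h_B(x)-\bar u(x)$.
\end{proof}

\section{Continuity}\label{continuity}

To speak of free boundary points we need a pointwise representative of $u$.
Proposition \ref{key} provides one.

\begin{corollary}\label{cont}
Assume {\rm (H1)}. Then $\bar u$ is continuous in $\Omega$, and $u=\bar u$ a.e.
\end{corollary}

\begin{proof}
By (H1),
\begin{equation}\label{W1}
  W(x,r)\le\tau_0^{-1/2}\,r .
\end{equation}
Fix $z\in\Omega$ and let $B=B_{4r}(z)$, with $r$ small. By Proposition \ref{key},
on $B_{2r}(z)$ the function $\bar u$ differs from the continuous function $h_B$
by at most $C\tau_0^{-1/2}r$. As $r$ is arbitrarily small, $\bar u$ is continuous
at $z$. Moreover, by (H1) and Lemma \ref{replacement},
\[
  \frac1{|B_r|}\int_{B_r(z)}(u-\bar u)^2
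  \le\frac2{\tau_0|B_r|}\int_B(u-h_B)^2\omega+2\sup_{B_r(z)}(h_B-\bar u)^2
  \le\frac{Cr^2}{\tau_0}.
\]
Letting $r\to0$, we obtain $u=\bar u$ a.e.\ from Lebesgue's differentiation
theorem.
\end{proof}

Henceforth we identify $u$ with $\bar u$. The set $\{u>0\}$ is then open, so $u$
vanishes on the free boundary $\partial\{u>0\}\cap\Omega$.

\section{$C^{1+\gamma}$ regularity at the free boundary}\label{growth}

The second hypothesis of \cite{LST} describes the singularity of the weight at
the origin.
\begin{itemize}
\item[(H2)] For some $\alpha\in(-d,0]$, the weights
$\omega_s(x):=s^{|\alpha|}\omega(sx)$ tend in $L^1_{\rm loc}$ to an $A_2$ weight
$\omega_0$ as $s\downarrow0$.
\end{itemize}
We need only one consequence of it, also noted in \cite[Lemma 9]{LST}:
\begin{equation}\label{kappa}
  \kappa:=\inf_{0<s\le1/2}\,s^{|\alpha|}\,\frac{\omega(B_s)}{|B_s|}>0 .
\end{equation}
Indeed, the quantity under the infimum is positive and continuous in $s$. It
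equals $|B_1|^{-1}\int_{B_1}\omega_s$, so its lower limit as $s\downarrow0$ is at
least $|B_1|^{-1}\int_{B_{1/2}}\omega_0>0$.

\begin{theorem}[Lamboley--Sire--Teixeira]\label{main}
Assume {\rm (H1)} and {\rm (H2)}. Let $u$ be a local minimizer of \eqref{J} in
$B_1$ for which $0$ is a free boundary point. Then
\begin{equation}\label{est}
  \sup_{B_r}u\le K\,r^{1+\frac{|\alpha|}2}
\end{equation}
for $0<r\le\frac1{4d}$, with the universal constant $K=C\kappa^{-1/2}$. For any
$\theta<1$, estimate \eqref{est} holds for all $0<r\le\theta$, with $K$ depending
only on $d$, $\omega$ and $\theta$.
\end{theorem}

\begin{proof}
Let $B=B_{4r}(z)$ be admissible. Lemma \ref{replacement}, Theorem \ref{harnack}
and Proposition \ref{key} give
\begin{equation}\label{H}
  \sup_{B_r(z)}u\le\sup_{B_r(z)}h_B\le C\,h_B(z)\le C\big(u(z)+W(z,r)\big).
\end{equation}
Take $z=0$ and $r\le\frac1{4d}$. Then $u(0)=0$, and by \eqref{kappa}
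\[
  W(0,r)\le\kappa^{-1/2}\sum_{k=1}^\infty(2^{-k}r)^{1+\frac{|\alpha|}2}
  \le\kappa^{-1/2}\,r^{1+\frac{|\alpha|}2}.
\]
This proves the first assertion.

For $\frac1{4d}<r\le\theta$, it suffices to bound $u$ in $B_\theta$. Put
$\delta=\frac{1-\theta}{4d}$. By \eqref{H} and \eqref{W1}, we have
$u(y)\le C(u(z)+\tau_0^{-1/2})$ whenever $z\in B_\theta$ and $|y-z|<\delta$. Every
point of $B_\theta$ is reached from the origin, where $u$ vanishes, in
$\lceil1/\delta\rceil$ such steps along a segment.
\end{proof}

\begin{remark}
The proof in \cite{LST} treats universally small radii and works with minimizers
normalized by $0\le u\le1$. Theorem \ref{main} requires no normalization. If
$u\le1$ is assumed, then \eqref{est} extends trivially from $r\le1/2$ to all
$r\le1$.
\end{remark}

\begin{remark}
Hypothesis (H2) was used only to obtain \eqref{kappa}. Thus Theorem \ref{main}
holds under (H1) and the one-sided bound
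$\omega(B_s)\ge\kappa s^{\alpha}|B_s|$ for $0<s\le1/2$, whether or not the
rescaled weights converge.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} Allen, M. {\it Regularity of solutions for a free boundary problem in
two dimensions.} arXiv:1603.09647.

\bibitem{AC} Alt, H. W. and Caffarelli, L. {\it Existence and regularity for a
minimum problem with free boundary.} J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{dPT} dos Prazeres, D. and Teixeira, E. {\it Cavity problems in
discontinuous media.} Calc. Var. Partial Differential Equations 55 (2016), no. 1,
Art. 10.

\bibitem{FKS} Fabes, E., Kenig, C. and Serapioni, R. {\it The local regularity of
solutions of degenerate elliptic equations.} Comm. Partial Differential Equations
7 (1982), no. 1, 77--116.

\bibitem{HKM} Heinonen, J., Kilpel\"ainen, T. and Martio, O. {\it Nonlinear
potential theory of degenerate elliptic equations.} Dover, Mineola, NY, 2006.

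\bibitem{KM} Kilpel\"ainen, T. and Mal\'y, J. {\it The Wiener test and potential
estimates for quasilinear elliptic equations.} Acta Math. 172 (1994), 137--161.

\bibitem{KK} Korte, R. and Kuusi, T. {\it A note on the Wolff potential estimate
for solutions to elliptic equations involving measures.} Adv. Calc. Var. 3
(2010), 99--113.

\bibitem{LST} Lamboley, J., Sire, Y. and Teixeira, E. {\it Free boundary problems
involving singular weights.} arXiv:1711.08339.

\bibitem{NNS} Nascimento, T. M., Nguyen, X. H. and Stinga, P. R. {\it Regularity
of solutions to degenerate and singular free boundary problems with volume
constraint.} arXiv:2508.04856.

\bibitem{ST} Snelson, S. and Teixeira, E. {\it On the Bernoulli problem with
unbounded jumps.} arXiv:2210.11494.

\bibitem{TW} Trudinger, N. and Wang, X.-J. {\it On the weak continuity of
elliptic operators and applications to potential theory.} Amer. J. Math. 124
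(2002), 369--410.

\bibitem{V} Velichkov, B. {\it Regularity of the one-phase free boundaries.}
Lecture Notes of the Unione Matematica Italiana 28, Springer, Cham, 2023.

\end{thebibliography}
\end{document}
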